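\documentclass[11pt]{article}
\usepackage[letterpaper,margin=0.92in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathcal R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\pos}[1]{\left(#1\right)_+}
\title{An Optimal $(1+2/e+\eps)$-Approximation for Metric Data Placement\\ with Constant Extra Storage per Site}
\author{Claude}
\date{Autonomous unpublished manuscript}
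\begin{document}
\maketitle

\begin{abstract}
We determine the approximation threshold of metric data placement when each site may store a constant number of extra resources. For every fixed $\eps>0$, we give a deterministic polynomial-time algorithm whose cost is at most $1+2/e+\eps\approx1.74$ times the optimum. It exceeds each capacity by $O(\eps^{-3}\log(1/\eps))$ resources, regardless of the capacities and of the numbers of sites and resources. The constant $1+2/e$ is best possible unless $\mathrm P=\mathrm{NP}$. The algorithm allows arbitrary demands, installation costs, and resource sizes. With arbitrary sizes, some extra storage is unavoidable. The main ingredient is a rounding theorem: in every metric, the configuration relaxation can be rounded with loss $1+\eps$ and this much extra storage. Data placement therefore inherits the Lagrangian guarantee of uncapacitated facility location. On trees this gives an approximation scheme, whereas with exact capacities even a star is hard to approximate within $1+1/e-\eps$.
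\end{abstract}

\section{Introduction}\label{sec:intro}

A network of caches must decide which items to keep at which locations. More copies of an item shorten the trips made by its requests, but each copy occupies space that another item could use. The \emph{data placement problem} of Baev and Rajaraman \cite{BR01} captures this choice. It asks for a placement of resources at capacitated sites of a metric space that minimizes installation cost plus access cost.

If the capacities are replaced by prices, the problem splits into one uncapacitated facility location (UFL) problem per resource \cite{Ete24}. The approximability of UFL is now understood: the best possible factor on access cost, when prices must be respected exactly, is $1+2/e\approx1.74$. For data placement, the best published factor is $1+2e\approx6.44$ \cite{Ete26}. The difficulty is that solutions computed separately for the resources do not fit into the caches together. We show that a constant amount of extra room in each cache removes the entire difference.

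\subsection{Related Work}

\paragraph{Facility location and pseudo-approximation.}
Jain, Mahdian, and Saberi \cite{JMS02} gave a UFL algorithm with factor $1$ on opening cost and factor $2$ on connection cost. OpenAI \cite{OAI26}, building on the iterative rounding of Byrka et al.\ \cite{BGH26a}, lowered the second factor to $1+2/e+\eps$. Hajiaghayi, Mahdian, and Mirrokni \cite{HMM26} gave a simpler version of this rounding for UFL. For $k$-median, which has a single budget, such guarantees can be turned into solutions with $k+O(1)$ facilities \cite{BGH26a,BGH26b,OAI26}. This notion of pseudo-approximation was put to use by Li and Svensson \cite{LS16}. Data placement has one budget per site, and we need a constant overflow for all of them at once.

\paragraph{Approximation algorithms for data placement.}
For unit sizes and exact capacities, the factor was lowered from $20.5$ \cite{BR01} to $10$ \cite{BRS08}, then to $8$ through matroid median \cite{Swa16}, and recently to $1+2e$ by Etesami \cite{Ete26}. Without installation costs, $7.081$ was known earlier \cite{KLS18}. When resources have different sizes, even feasibility is NP-hard. For that case, Baev, Rajaraman, and Swamy \cite{BRS08} obtain factor $10$ while exceeding each capacity by the largest size. Optimal solutions are known to be computable for hierarchical networks \cite{KPR01} and for a constant number of clients \cite{ABPZ10}. Table~\ref{tab:results} lists the guarantees closest to ours.

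\begin{table}[t]
\centering
\caption{Guarantees for metric data placement. Extra storage is per site, in units of the largest resource size, and $K=O(\eps^{-3}\log(1/\eps))$.}
\label{tab:results}
\vspace{2pt}
\small
\begin{tabular}{llll}
\toprule
\textbf{Reference} & \textbf{Ratio} & \textbf{Extra storage} & \textbf{Setting}\\
\midrule
Swamy \cite{Swa16} & $8$ & $0$ & unit sizes\\
Etesami \cite{Ete26} & $1+2e$ & $0$ & unit sizes\\
Baev et al.\ \cite{BRS08} & $10$ & $1$ & arbitrary sizes\\
\midrule
Theorem~\ref{thm:main} & $1+2/e+\eps$ & $K$ & arbitrary sizes\\
Theorem~\ref{thm:main} & $1+\eps$ & $K$ & arbitrary sizes, trees\\
Theorem~\ref{thm:hard} & $1+2/e-\eps$ is NP-hard & any constant & unit sizes\\
Theorem~\ref{thm:star} & $1+1/e-\eps$ is NP-hard & $0$ & unit sizes, stars\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Our Approach and Contributions}

Our main result is a rounding theorem (Theorem~\ref{thm:round}). Its input is one distribution over sets of sites for each resource. Its output is a placement whose cost is at most $1+\eps$ times the expected cost, and whose load at every site is at most the expected load plus $K=O(\eps^{-3}\log(1/\eps))$. Combining it with known UFL algorithms gives the factor $1+2/e+\eps$ in general metrics and $1+\eps$ on trees. We prove that the first factor is optimal and that the second is impossible without extra storage.

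The rounding theorem is the new part; the constant $1+2/e$ comes from \cite{OAI26,HMM26}. We do not improve the worst-case factor for unit sizes and exact capacities. We do obtain exact capacities for large caches, provided that halving the capacities does not raise the optimum too much (Corollary~\ref{cor:exact}).

Sampling each resource independently is not enough. The load of a site of capacity $b$ can fluctuate by about $\sqrt b$, and the overflow at the worst site grows with the number of sites. Nor can we simply discard the overflow, since a discarded copy may be the only one in a remote region. Three ideas deal with these obstacles.

First, we find the small regions in which a resource almost always has exactly one copy. The position of that copy affects the access cost almost linearly. We therefore leave the position undecided and fix all such positions at the end by one bipartite matching.

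Second, every remaining source of randomness in the load can be offset at small cost. With probability $\eps$ we replace the sample by a thinned fractional solution. This gives the load of each site a negative drift that is large enough to make its exponential a supermartingale.

Third, we process the resources in order and call a site \emph{hot} while its overflow is above a threshold. A hot site receives at most its fractional share, and the clients affected by this rule are served by a local fractional backup. The backup loses a factor polynomial in $1/\eps$, but the chance that a site is hot is exponentially small in the threshold. No union bound over the sites is needed.

Several tools are borrowed. We use the filtering of Charikar et al.\ \cite{CGTS02}, bundles in the spirit of Charikar and Li \cite{CL12}, the slots of Shmoys and Tardos \cite{ST93}, pessimistic estimators \cite{Rag88}, and the missing-mass integral used in \cite{Ete26}. A small drift was used to control a single budget in \cite{BGH26b}.

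\subsection{Organization}

Section~\ref{sec:form} defines the problem and solves its configuration relaxation. Section~\ref{sec:plans} constructs a random plan for one resource. Section~\ref{sec:rounding} analyzes this plan and turns plans into placements. Section~\ref{sec:guarantee} proves the approximation guarantees, and Section~\ref{sec:lower} proves the lower bounds. Section~\ref{sec:conclusion} lists open questions.

\section{Problem Formulation}\label{sec:form}

Let $(V,d)$ be a metric space on $n\ge2$ sites with diameter $\Delta$. Every site is also a client. Resource $\ell\in\R=\{1,\dots,m\}$ has size $s_\ell\in(0,1]$, installation costs $f_{j\ell}\ge0$, and demands $w_{i\ell}\ge0$. Site $j$ has capacity $b_j\ge0$. All data are rational. The model of \cite{Ete26} is the case $s_\ell=1$.

A \emph{placement} assigns a nonempty set $S_\ell\subseteq V$ to each resource. Its \emph{load} at $j$ is $\sum_\ell s_\ell\one\{j\in S_\ell\}$, and it is \emph{feasible} if no load exceeds the capacity. Put
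\[
F_\ell(S_\ell)=\sum_{j\in S_\ell}f_{j\ell},\qquad
C_\ell(S_\ell)=\sum_{i\in V}w_{i\ell}\,d(i,S_\ell),
\]
and let $F(S)$ and $C(S)$ be the sums over all resources. We assume that a feasible placement exists and write $\OPT$ for the least value of $F(S)+C(S)$ among feasible placements.

Let $B(i,r)$ be the closed ball of radius $r$ about $i$. For a vector $z\ge0$ on $V$, write $z(A)=\sum_{j\in A}z_j$ and
\[
D_i(z)=\int_0^\infty\pos{1-z(B(i,r))}\,dr .
\]
This is the least cost of fractionally assigning one unit from $i$ to sites that can absorb the amounts $z_j$. It is nonincreasing in $z$, and $D_i(z)\le d(i,k)+D_k(z)$ for all $i,k$.

\subsection{A Configuration Relaxation}

A \emph{fractional placement} $\mu$ consists of a distribution $\mu_\ell$ over nonempty subsets of $V$ for each resource, given as an explicit list. Define
\[
y_{j\ell}=\Pr_{S\sim\mu_\ell}[j\in S],\qquad
\Phi_\ell=\E_{S\sim\mu_\ell}[F_\ell(S)+C_\ell(S)],\qquad
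\cost(\mu)=\sum_\ell\Phi_\ell .
\]
The load of $\mu$ at $j$ is $\sum_\ell s_\ell y_{j\ell}$. The configuration relaxation minimizes $\cost(\mu)$ subject to upper bounds on these loads.

An \emph{$(\alpha_f,\alpha_c)$-oracle} for $(V,d)$, with rational $\alpha_f,\alpha_c\ge1$, is a deterministic polynomial-time algorithm for one resource without capacities. Given any nonnegative installation costs and demands, it returns a nonempty set $S$ with $F(S)+C(S)\le\alpha_fF(O)+\alpha_cC(O)$ for every nonempty $O\subseteq V$. The following lemma is the standard approximate-separation argument \cite{CV02}.

\begin{lemma}\label{lem:config}
Given an $(\alpha_f,\alpha_c)$-oracle, one can compute in polynomial time a fractional placement with loads at most $\alpha_fb_j$ and cost at most $\Gamma:=\min\{\alpha_fF(O)+\alpha_cC(O):O\text{ feasible}\}$.
\end{lemma}

\begin{proof}
The dual of the relaxation with load bounds $\alpha_fb_j$ maximizes $\sum_\ell t_\ell-\alpha_f\sum_jb_j\pi_j$ subject to $\pi\ge0$ and
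\[
t_\ell\le F_\ell(S)+C_\ell(S)+s_\ell\pi(S)\qquad\text{for all $\ell$ and all nonempty $S$}.
\]
Add the constraint that the objective is at least $\Theta$, and run the ellipsoid method. At a point $(t,\pi)$ that satisfies this constraint and $\pi\ge0$, call the oracle for each $\ell$ with costs $f_{j\ell}+s_\ell\pi_j$. If no returned set gives a violated constraint, then for every feasible $O$,
\[
\Theta\le\sum_\ell\big(\alpha_fF_\ell(O_\ell)+\alpha_fs_\ell\pi(O_\ell)+\alpha_cC_\ell(O_\ell)\big)-\alpha_f\sum_jb_j\pi_j\le\alpha_fF(O)+\alpha_cC(O).
\]
So each run either certifies $\Theta\le\Gamma$ or finds polynomially many constraints that are jointly infeasible. In the second case, by duality, the primal restricted to the corresponding sets has a solution of cost below $\Theta$. Both $\Gamma$ and the costs of basic primal solutions have polynomial bit length. Binary search on $\Theta$ therefore finds a solution of cost at most $\Gamma$.
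\end{proof}

\subsection{Two Known Results}

\begin{theorem}[\cite{OAI26,HMM26}]\label{thm:ufl}
For every fixed rational $\alpha>1+2/e$, there is a $(1,\alpha)$-oracle for all metrics.
\end{theorem}

These papers round a fractional UFL solution with coefficient $1$ on its opening cost and $1+2/e$, up to an arbitrarily small error, on its connection cost. The analysis sums one potential per client, so demands enter as weights in this sum. Applying the rounding to a fractional solution that minimizes $F+\alpha C$ gives the oracle. We also use that trees have a $(1,1)$-oracle, by dynamic programming \cite{Tam96}.

In \emph{matroid median}, facilities with opening costs $f$ and clients with weights $w$ lie in a metric space, possibly at the same locations. The open facilities must be independent in a given matroid, and the objective is opening cost plus weighted connection cost.

\begin{theorem}[Swamy \cite{Swa16}]\label{thm:swamy}
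A deterministic polynomial-time algorithm finds a solution of matroid median whose cost is at most $8\big(f\cdot z+\sum_iw_iD_i(z)\big)$ for every $z$ in the matroid polytope.
\end{theorem}

\section{Clustering and Plan Construction}\label{sec:plans}

Fix a rational $0<\eps\le1/100$ and set
\[
\gamma=\frac{\eps^2}{32},\qquad\theta=\frac{\eps\gamma}{4}.
\]
This section treats one resource, so we omit the index $\ell$. Let $S\sim\mu$, and let $N_i$ be the site of $S$ nearest to $i$, with ties broken by a fixed order. Put $C_i=\E\,d(i,S)$, so that $\Phi=f\cdot y+\sum_iw_iC_i$. We will often use Markov's inequality and the bound $y(A)\ge\Pr[S\cap A\neq\varnothing]$. The latter gives $D_i(y)\le C_i$.

\subsection{Plans}

A plan is a partly decided placement of one resource.

\begin{definition}
A \emph{plan} consists of a family of probability vectors on $V$, called \emph{bundles}, and a \emph{reserve} $z\in[0,1]^V$. Each client $i$ is either \emph{anchored} to one bundle $\beta^{(i)}$ or \emph{floating}. A floating client has a finite bound $u_i$ such that $D_i(z+\one_T)\le u_i$ for every set $T$ that meets the support of each bundle. If all demands are zero, the plan must contain a bundle.

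The \emph{footprint} of the plan is the sum $Z$ of $z$ and all bundles. Its \emph{value} is
\begin{equation}\label{eq:val}
\val=\sum_jf_j(Z_j+7z_j)+\sum_{i\text{ anchored}}w_i\sum_j\beta^{(i)}_jd(i,j)+8\sum_{i\text{ floating}}w_iu_i .
\end{equation}
\end{definition}

Each bundle will become one copy of the resource. The reserve will be rounded by Theorem~\ref{thm:swamy}, which explains the factor $8$ on $z$ and on $u_i$.

If all demands are zero, we always use the plan with the single bundle $y/y(V)$, all clients anchored, and no reserve. It has $Z\le y$ and $\val\le\Phi$, so it satisfies Lemmas~\ref{lem:foot} and~\ref{lem:value} below with $c=0$. From now on, some demand is positive.

\subsection{Centers, Cores, and Thinning}

Scan the sites in nondecreasing order of $C_i$. Make $i$ a \emph{center} unless an earlier center lies within distance $2C_i/\gamma$ of it. Every client $i$ then has a center $k(i)$ with
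\begin{equation}\label{eq:filter}
d(i,k(i))\le2C_i/\gamma,\qquad C_{k(i)}\le C_i .
\end{equation}
For a center $k$, let $\Lambda_k$ be half the distance to the nearest other center. If there is only one center, let $\Lambda_k=2\Delta/\gamma$. In both cases $\Lambda_k>C_k/\gamma$. The \emph{cells} $A_k=\{j:d(j,k)<\Lambda_k\}$ are pairwise disjoint, and
\[
\zeta_k:=\Pr[N_k\notin A_k]\le\gamma .
\]

Let $r_k$ be the minimum of $\Lambda_k$ and the least $r$ with $y(B(k,r))>1+2\gamma$, if such an $r$ exists. We have $r_k>0$ because $y_k\le1$. Call $k$ \emph{tight} if $r_k\ge C_k/\gamma$. The \emph{core} of a tight center is $U_k=\{j:d(j,k)<\eps r_k\}\subseteq A_k$. Other centers have $U_k=\varnothing$. Put
\[
U=\bigcup_kU_k,\qquad\eta_k=\Pr[N_k\notin U_k].
\]
Thus $\zeta_k\le\eta_k$ for all centers, and $\eta_k=1$ if $k$ is not tight. For tight $k$,
\begin{equation}\label{eq:eta}
\eps\eta_kr_k\le C_k,\qquad\eta_k\le\gamma/\eps=\eps/32 .
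\end{equation}

The \emph{thinned vector} is $\hat y_j=(1-\kappa_j)y_j$, where $\kappa_j=\eps\eta_k$ for $j\in U_k$ and $\kappa_j=\gamma$ for $j\notin U$. By \eqref{eq:eta}, every $\kappa_j$ is at most $\gamma$. A core is thinned only in proportion to the probability that the sample misses it. In particular, a core that always contains a copy is not thinned.

\begin{lemma}\label{lem:thin}
The following hold for every center $k$ and every client $i$.
\begin{enumerate}
\item[(a)] $\hat y(A_k)\ge1-3\gamma$.
\item[(b)] If a vector $x\ge0$ satisfies $x\ge\hat y$ on $A_k$, and $x(A_{k'})\ge3\gamma$ for every other center $k'$, then $D_k(x)\le9C_k$.
\item[(c)] $D_i(\hat y)\le12C_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bar\kappa=\E[\kappa_{N_k}\one\{N_k\in A_k\}]$. If $k$ is tight, then $\bar\kappa\le\eps\eta_k+\gamma\eta_k\le2\eps\eta_k$. Otherwise $\bar\kappa\le\gamma$ and $r_k<C_k/\gamma$. In both cases $\bar\kappa r_k\le2C_k$. For $r<r_k$, the inequality $y_j\ge\Pr[N_k=j]$ gives
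\[
1-\hat y(B(k,r))\le\Pr[d(k,S)>r]+\bar\kappa .
\]
For $r_k\le r<\Lambda_k$, we have $\hat y(B(k,r))\ge(1-\gamma)(1+2\gamma)\ge1$. Hence
\begin{equation}\label{eq:inner}
\int_0^{\Lambda_k}\pos{1-\hat y(B(k,r))}\,dr\le3C_k .
\end{equation}
The integrand is at least $\tau:=\pos{1-\hat y(A_k)}$. So $\tau\Lambda_k\le3C_k$ and $\tau\le3\gamma$, which proves (a).

For (b), first suppose that $k$ is the only center. If $r_k<\Lambda_k$, then $\tau=0$ by the above. Otherwise $k$ is tight, $U_k=V$, and $\hat y=y$, so again $\tau=0$. Thus \eqref{eq:inner} proves the claim. If there are other centers, the cell of the nearest one lies in $B(k,3\Lambda_k)$. The integrand of $D_k(x)$ is then at most $\tau$ on $[\Lambda_k,3\Lambda_k)$ and is zero afterwards. Therefore $D_k(x)\le3C_k+2\tau\Lambda_k\le9C_k$.

For (c), let $k=k(i)$ and split the integral $D_i(\hat y)$ at $d(i,k)$. Since $\hat y\ge(1-\gamma)y$, the first part is at most $D_i(y)+\gamma d(i,k)\le3C_i$. The second part is at most $D_k(\hat y)$, which is at most $9C_k\le9C_i$ by (a) and (b).
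\end{proof}

\subsection{The Random Plan}\label{sec:random}

Let $H\subseteq V$ be an arbitrary set of \emph{hot} sites. We construct a random plan whose footprint never exceeds $y$ on $H$.

For a tight center $k$, let $\beta^k$ be the distribution of $N_k$ conditioned on $N_k\in U_k$. Thus $(1-\eta_k)\beta^k\le y$. For other centers, put $\beta^k=0$. The \emph{exposure} of a center is
\[
\psi_k(H)=\beta^k(H)+\frac{\Pr[N_k\in H\setminus U]}{\eta_k},
\]
where $0/0=0$. It is additive in $H$, and $\psi_k(V)\le2$. Call $k$ and its cell \emph{switched} if $\psi_k(H)>\theta$. This depends on $H$ but not on the sample.

For a tight center that is not switched, we move a little mass away from the hot sites:
\[
\tilde\beta^k_j=(1-\eta_k)\beta^k_j+\eta_k\frac{\beta^k_j\,\one\{j\notin H\}}{1-\beta^k(H)} .
\]
This is a probability vector on $U_k$. Since $\beta^k(H)\le\theta$,
\begin{equation}\label{eq:tilde}
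\tilde\beta^k\le(1+2\theta\eta_k)\beta^k,\qquad\tilde\beta^k_j\le y_j\quad\text{for }j\in H .
\end{equation}

With probability $\eps$ we use the \emph{thin plan}. It has no bundles, its reserve is $\hat y$, and every client floats with $u_i=12C_i$. It is valid by Lemma~\ref{lem:thin}(c). Otherwise we draw $S\sim\mu$ and form the following \emph{sampled plan}.

\paragraph{Bundles.}
A site of $S$ is \emph{lost} if it lies in $H\setminus U$ or in a switched cell. A site $j\in S$ that is not lost is \emph{represented} by a bundle. If $j\notin U$, this bundle is the point mass at $j$. If $j\in U_k$, it is $\tilde\beta^k$, which is included once and represents all of $S\cap U_k$. There are no other bundles.

\paragraph{Reserve.}
Call a center $k$ \emph{backed} if it is switched or $N_k\in H\setminus U$. On the cell of a backed center, set $z=\hat y$. If $k$ is not backed and $N_k\notin A_k$, set $z=4\gamma\hat y$ on $A_k$. Set $z=0$ everywhere else.

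Every cell $A_k$ either has reserve at least $3\gamma$ or contains the support of a bundle. Indeed, Lemma~\ref{lem:thin}(a) covers the two cases in which a reserve is set. In the remaining case, $N_k$ lies in $A_k$ and is not lost. Lemma~\ref{lem:thin}(b) now shows that
\begin{equation}\label{eq:backed}
D_k(z+\one_T)\le9C_k\qquad\text{for every backed center }k,
\end{equation}
whenever $T$ meets the support of each bundle.

\paragraph{Clients.}
Call $i$ \emph{close} to a tight center $k$ if $d(i,k)\le r_k/4$. Then $i\in A_k$, so $i$ is close to at most one center. The \emph{target} $t_i\in S$ is $N_k$ if $i$ is close to $k$ and $N_k\in U_k$. Otherwise the target is $N_i$. Targets do not depend on $H$.

If $t_i$ is not lost, anchor $i$ to the bundle representing $t_i$. If $t_i$ is lost, call $i$ \emph{displaced}, let $k=k(i)$, and apply one of three rules.
\begin{enumerate}
\item[(R1)] If $k$ is backed, $i$ floats with $u_i=d(i,k)+9C_k$.
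\item[(R2)] If $k$ is not backed and $N_k$ is not lost, anchor $i$ to the bundle representing $N_k$.
\item[(R3)] Otherwise $N_k$ lies in the cell of a switched center $k'\neq k$. Then $i$ floats with $u_i=d(i,k)+d(k,k')+9C_{k'}$.
\end{enumerate}
The bounds $u_i$ are valid by \eqref{eq:backed}. The random plan has one outcome for each set in the support of $\mu$, and one more for the thin plan. All outcomes can be listed in polynomial time.

\section{Rounding}\label{sec:rounding}

We bound the footprint and the value of the random plan for a fixed set $H$. We then show how to turn one plan per resource into a placement.

\subsection{The Footprint}

\begin{lemma}\label{lem:foot}
In every outcome, $Z_j\le2$ for all $j$, and $Z_j\le y_j$ whenever $j\in H$ or $y_j=0$. Moreover, $\E\,e^{\theta(Z_j-y_j)}\le1$ for all $j$.
\end{lemma}

\begin{proof}
The bundles have disjoint supports and $z\le y$, so $Z_j\le2$. No bundle uses a site with $y_j=0$. If $\tilde\beta^k$ is present, then $k$ is not switched and $N_k\in U_k$, so $z=0$ on $A_k$. A hot site belongs to no point-mass bundle, so \eqref{eq:tilde} gives $Z_j\le y_j$ on $H$. On a switched cell, $Z=\hat y$ in every outcome.

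It remains to bound the exponential moment at a site $j$ that is neither hot nor in a switched cell. In the sampled plan, $z_j=0$ if $j$ lies in no cell. If $j\in A_k$, then $\psi_k(H)\le\theta$ gives
\begin{equation}\label{eq:reserve}
\E[z_j\mid\text{sampled plan}]\le(\theta\eta_k+4\gamma\zeta_k)\,y_j .
\end{equation}

Suppose first that $j\notin U$. The point mass at $j$ is present in the sampled plan with probability $y_j$. Since $\zeta_k\le\gamma$, $4\gamma^2\le\theta$, and $\eps\gamma=4\theta$,
\[
\E Z_j\le(1-\eps)(1+\theta+4\gamma^2)y_j+\eps(1-\gamma)y_j\le(1-2\theta)y_j .
\]
For $0\le x\le2$ we have $e^{\theta x}\le1+\theta(1+2\theta)x$. Hence $\E\,e^{\theta Z_j}\le1+\theta y_j\le e^{\theta y_j}$.

Now suppose that $j\in U_k$, and write $\eta=\eta_k$. The bundle $\tilde\beta^k$ is present in the sampled plan with probability $1-\eta$. By \eqref{eq:tilde}, \eqref{eq:reserve}, and $\zeta_k\le\eta$,
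\[
\E Z_j\le(1-\eps)\big(1+(3\theta+4\gamma)\eta\big)y_j+\eps(1-\eps\eta)y_j\le(1-\eps^2\eta/2)\,y_j .
\]
In every outcome, $Z_j\le\max\{y_j,\tilde\beta^k_j\}\le(1+2\eta)y_j$. Thus $Y=(1+2\eta)y_j-Z_j$ lies in $[0,2]$, and $\E Y\ge(2+\eps^2/2)\eta y_j$. Using $e^{-\theta Y}\le1-\theta(1-\theta)Y$, we obtain
\[
\E\,e^{\theta(Z_j-y_j)}=e^{2\theta\eta y_j}\,\E\,e^{-\theta Y}
\le\exp\Big(\theta\eta y_j\big(2-(1-\theta)(2+\eps^2/2)\big)\Big)\le1 .\qedhere
\]
\end{proof}

\subsection{The Value}

We first show that replacing sampled copies by bundles costs little. For an anchored client, call $\sum_j\beta^{(i)}_jd(i,j)$ its \emph{anchor distance}.

\begin{lemma}\label{lem:anchor}
In the sampled plan, let $G_i$ be the anchor distance of $i$ if $i$ is not displaced, and let $G_i=0$ otherwise. Then $\E G_i\le(1+12\eps)C_i$.
\end{lemma}

\begin{proof}
If $t_i\notin U$, then $G_i\le d(i,S)$. Suppose that $t_i\in U_k$ and $i$ is not close to $k$. Then $t_i=N_i$ and $d(i,S)\ge r_k/4-\eps r_k\ge r_k/5$. The core has diameter at most $2\eps r_k$, so $G_i\le(1+10\eps)d(i,S)$.

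The remaining case is that $i$ is close to a center $k$ and the event $\mathcal E=\{N_k\in U_k\}$ occurs. We may assume that $k$ is not switched, since otherwise $G_i=0$ on $\mathcal E$. By \eqref{eq:tilde} and the definition of $\beta^k$,
\begin{equation}\label{eq:close}
\E[G_i\one_{\mathcal E}]\le(1+2\theta)\,\E[d(i,N_k)\one_{\mathcal E}] .
\end{equation}
Let $W$ be the open ball of radius $r_k$ about $k$. The definition of $r_k$ gives $\E|S\cap W|=y(W)\le1+2\gamma$. Also, $S$ meets $W$ with probability at least $1-\eta_k$. Hence
\[
\Pr[|S\cap W|\ge2]\le2\gamma+\eta_k\le\eps/16 .
\]
On $\mathcal E$, both $N_k$ and $N_i$ lie in $W$, because $d(k,N_i)\le2d(i,k)+d(k,N_k)<r_k$. If they differ, we still have $d(i,N_k)\le d(i,k)+d(k,N_i)\le2d(i,k)+d(i,S)$. Therefore
\begin{equation}\label{eq:close2}
\E[d(i,N_k)\one_{\mathcal E}]\le\E[d(i,S)\one_{\mathcal E}]+\frac{\eps}{8}\,d(i,k).
\end{equation}

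We claim that $d(i,k)\le9C_i$. Assume $i\ne k$ and put $\rho=d(i,k)/2$. The open balls of radius $\rho$ about $i$ and $k$ are disjoint subsets of $W$. Markov's inequality gives $2-(C_i+C_k)/\rho\le1+2\gamma$, so $d(i,k)\le3(C_i+C_k)$. If $k(i)=k$, then $C_k\le C_i$. Otherwise
\[
2C_i/\gamma\ge d(i,k(i))\ge2\Lambda_k-r_k/4>C_k/\gamma .
\]
In both cases $C_k\le2C_i$, which proves the claim. Combining it with \eqref{eq:close}, \eqref{eq:close2}, and the first paragraph gives $\E G_i\le(1+10\eps)C_i+2\eps C_i$.
\end{proof}

The next lemma charges all further losses to the hot sites.

\begin{lemma}\label{lem:value}
One can compute in polynomial time a vector $c\ge0$ on $V$ with $c(V)\le72\Phi/(\theta\gamma)$ such that, for every $H$, the random plan satisfies
\[
\E\val\le(1+108\eps)\Phi+c(H).
\]
\end{lemma}

\begin{proof}
For a client $i$ with $k=k(i)$, put $M_i=d(i,k)+9C_k+3d(k,S)$. This quantity does not depend on $H$, and \eqref{eq:filter} gives $\E M_i\le3C_i/\gamma$. We claim that the anchor distance or the bound $u_i$ of a displaced client is at most $M_i$.

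This is clear for (R1). For (R2), consider the mean distance from $k$ to the bundle representing $N_k$.
\begin{itemize}
\item If $N_k\notin U$, it equals $d(k,S)$.
\item If $N_k\in U_k$, it is at most $(1+2\theta)C_k/(1-\eta_k)\le2C_k$.
\item If $N_k\in U_{k'}$ with $k'\neq k$, then $d(k,S)\ge\Lambda_{k'}$. The mean distance is at most $d(k,S)+2\eps\Lambda_{k'}\le2d(k,S)$.
\end{itemize}
For (R3), we have $d(N_k,k')<\Lambda_{k'}\le d(k,k')/2$. So $d(k,k')\le2d(k,S)$ and $C_{k'}\le\gamma\Lambda_{k'}\le\gamma d(k,S)$. This proves the claim.

A switched center has $\psi_k(H)/\theta>1$. Hence
\[
\one\{i\text{ is displaced}\}\le g_i(H):=\one\{t_i\in H\}+\frac1\theta\sum_k\one\{t_i\in A_k\}\,\psi_k(H).
\]
For each $S$, the function $g_i$ is additive in $H$, and $g_i(V)\le1+2/\theta\le3/\theta$. Define the additive function
\[
c(H)=8\sum_iw_i\,\E[M_i\,g_i(H)]+\frac7\theta\sum_k\psi_k(H)\sum_{j\in A_k}f_jy_j .
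\]
Then $c(V)\le\frac{72}{\theta\gamma}\sum_iw_iC_i+\frac{14}{\theta}f\cdot y\le72\Phi/(\theta\gamma)$.

We now take the expectation of \eqref{eq:val}. The clients of the thin plan contribute $96\eps\sum_iw_iC_i$. In the sampled plan, the clients that are not displaced contribute at most $(1+12\eps)\sum_iw_iC_i$, by Lemma~\ref{lem:anchor}. The displaced clients contribute at most the first term of $c(H)$.

For the installation cost, Lemma~\ref{lem:foot} and Jensen's inequality give $\E Z_j\le y_j$. Outside the switched cells, \eqref{eq:reserve} gives $7\E z_j\le7(\eps+\theta+4\gamma)y_j\le8\eps y_j$. On the switched cells, the sum of $7f_jz_j$ is at most the second term of $c(H)$. Adding these bounds proves the lemma.
\end{proof}

\subsection{From Plans to a Placement}

\begin{lemma}\label{lem:realize}
Given a plan $P_\ell$ with footprint $(Z_{j\ell})_{j\in V}$ for each resource, one can compute in polynomial time a placement of cost at most $\sum_\ell\val(P_\ell)$. Its load at $j$ is at most $\sum_\ell s_\ell Z_{j\ell}+2$, and it stores $\ell$ at $j$ only if $Z_{j\ell}>0$.
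\end{lemma}

\begin{proof}
We recall the slot construction of \cite{ST93}. Suppose that a site holds items with fractional masses and with sizes at most one. Sort the items by nonincreasing size, and pour their masses into consecutive slots of unit mass, splitting an item where necessary. Now choose at most one item from each slot. The item chosen from a slot other than the first is no larger than the mass-weighted size of the preceding slot. So the chosen items have total size at most the fractional load plus one.

First apply this construction at every site to the masses of the bundles. It gives a fractional matching of all bundles into slots. Let the cost of matching a bundle of resource $\ell$ to a slot at $j$ be $f_{j\ell}$ plus the sum of $w_{i\ell}d(i,j)$ over the clients anchored to that bundle. By integrality of bipartite matching, we can match every bundle within the support of the fractional matching at no greater total cost. Let $T_\ell$ be the set of sites chosen for resource $\ell$. It meets the support of each of its bundles.

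Next, form a second family of slots from the reserves $z_{j\ell}$. Build a matroid median instance on the points $V\times\R$, with distance $d(j,j')+L\,\one\{\ell\ne\ell'\}$ between $(j,\ell)$ and $(j',\ell')$. Each piece of $z_{j\ell}$ in a slot is a facility at $(j,\ell)$ with cost $f_{j\ell}$. At most one facility per slot may open. For each $j\in T_\ell$, add an unconstrained facility at $(j,\ell)$ with cost zero. These constraints define a partition matroid. The clients are the floating clients of positive demand.

Open each piece to the extent of its mass, and open the free facilities fully. This point lies in the matroid polytope and has cost at most
\[
Q=\sum_{j,\ell}f_{j\ell}z_{j\ell}+\sum_\ell\sum_{i\text{ floating}}w_{i\ell}u_{i\ell}.
\]
Theorem~\ref{thm:swamy} returns a solution of cost at most $8Q$. Choose $L$ so that $L$ times the least positive demand exceeds $8Q$. Then each client is served by a facility of its own resource.

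Let $S_\ell$ consist of $T_\ell$ and the sites opened for $\ell$ in this solution. It is nonempty, because a plan without bundles has a floating client of positive demand. The two costs add up to at most $\sum_\ell\val(P_\ell)$. Each of the two families of slots adds at most one to the fractional load.
\end{proof}

\section{Selecting the Plans and Approximation Guarantee}\label{sec:guarantee}

We choose the plans one resource at a time. Let $c_{j\ell}$ be the entries of the vector from Lemma~\ref{lem:value} for resource $\ell$, and set
\[
K_0=\Big\lceil\frac1\theta\ln\frac{72}{\eps\theta\gamma}\Big\rceil=O(\eps^{-3}\log(1/\eps)).
\]
After plans $P_1,\dots,P_\ell$ have been chosen, the \emph{overflow} at $j$ and the \emph{potential} are
\begin{align*}
X_j^\ell&=\sum_{a\le\ell}s_a(Z_{ja}-y_{ja}),\\
\Psi_\ell&=\sum_{a\le\ell}\val(P_a)+\sum_{a>\ell}\Big((1+108\eps)\Phi_a+\sum_jc_{ja}\,e^{\theta(X^\ell_j-K_0)}\Big).
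\end{align*}
Algorithm~\ref{alg:round} keeps the potential from increasing.

\begin{algorithm}[ht]
\caption{Rounding a Fractional Placement}\label{alg:round}
\begin{algorithmic}[1]
\Require A fractional placement $\mu$ and an accuracy $\eps$.
\State For each resource, compute the centers, cores, thinned vector, and vector $c$.
\For{$\ell=1,\dots,m$}
\State Let $H_\ell=\{j:X_j^{\ell-1}\ge K_0\}$.
\State List the outcomes of the random plan of Section~\ref{sec:random} for $\mu_\ell$ and $H_\ell$.
\State Let $P_\ell$ be an outcome that minimizes $\Psi_\ell$.
\EndFor
\State \Return the placement obtained from $P_1,\dots,P_m$ by Lemma~\ref{lem:realize}.
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Rounding theorem]\label{thm:round}
For every $\eps\in(0,1/2)$, there is a number $K=O(\eps^{-3}\log(1/\eps))$ with the following property. Given a fractional placement $\mu$ in any metric, a deterministic algorithm computes a placement $S$ with
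\[
F(S)+C(S)\le(1+\eps)\cost(\mu),\qquad
\sum_\ell s_\ell\one\{j\in S_\ell\}\le\sum_\ell s_\ell y_{j\ell}+K\quad\text{for all }j .
\]
It stores $\ell$ at $j$ only if $y_{j\ell}>0$. Its running time is polynomial in the input size and $1/\eps$.
\end{theorem}

\begin{proof}
We analyze Algorithm~\ref{alg:round} with accuracy $\eps\le1/100$ and rescale $\eps$ at the end. By Lemma~\ref{lem:foot}, one step increases an overflow by at most $2$, and it does not increase an overflow that is at least $K_0$. Hence $X^m_j\le K_0+2$. Lemma~\ref{lem:realize} gives the load bound with $K=K_0+4$. The two lemmas also give the claim about sites with $y_{j\ell}=0$.

Fix the first $\ell-1$ plans, and let $P_\ell$ be the random plan for $H_\ell$. By Lemma~\ref{lem:value} and the definition of $H_\ell$,
\[
\E\val(P_\ell)\le(1+108\eps)\Phi_\ell+\sum_jc_{j\ell}\,e^{\theta(X_j^{\ell-1}-K_0)} .
\]
Since $s_\ell\le1$, Jensen's inequality and Lemma~\ref{lem:foot} give
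\[
\E\,e^{\theta X_j^\ell}\le e^{\theta X_j^{\ell-1}}\big(\E\,e^{\theta(Z_{j\ell}-y_{j\ell})}\big)^{s_\ell}\le e^{\theta X_j^{\ell-1}} .
\]
Thus $\E\Psi_\ell\le\Psi_{\ell-1}$, and the chosen outcome has $\Psi_\ell\le\Psi_{\ell-1}$. By the choice of $K_0$,
\[
\sum_\ell\val(P_\ell)=\Psi_m\le\Psi_0\le\Big(1+108\eps+\frac{72}{\theta\gamma}e^{-\theta K_0}\Big)\cost(\mu)\le(1+109\eps)\cost(\mu).
\]
It is enough to minimize each $\Psi_\ell$ within a factor $1+\eps/m$. This needs only polynomial precision and loses a further factor of at most $e^\eps$. Lemma~\ref{lem:realize} and a constant rescaling of $\eps$ complete the proof.
\end{proof}

\begin{theorem}\label{thm:main}
Fix $\eps\in(0,1/2)$. Given an $(\alpha_f,\alpha_c)$-oracle, one can compute in deterministic polynomial time a placement with loads at most $\alpha_fb_j+K$, where $K=O(\eps^{-3}\log(1/\eps))$, such that
\[
F(S)+C(S)\le(1+\eps)\big(\alpha_fF(O)+\alpha_cC(O)\big)\qquad\text{for every feasible }O .
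\]
In particular, with loads at most $b_j+O(\eps^{-3}\log(1/\eps))$, one can achieve cost at most $(1+2/e+\eps)\OPT$ in every metric and cost at most $(1+\eps)\OPT$ on trees.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:round} to the output of Lemma~\ref{lem:config}. For the last statement, use Theorem~\ref{thm:ufl} or the oracle for trees, and rescale $\eps$.
\end{proof}

Using the classical $(1,2)$-oracle of \cite{JMS02} in place of Theorem~\ref{thm:ufl} gives the factor $2+\eps$. The next corollary removes the extra storage for large caches.

\begin{corollary}\label{cor:exact}
Fix $\eps\in(0,1/2)$. There is a $K=O(\eps^{-3}\log(1/\eps))$ for which the following holds. Suppose that every positive capacity is at least $b\ge2K$, and that the instance with all capacities halved has a finite optimum $\OPT_{1/2}$. Then one can compute in polynomial time a \emph{feasible} placement of cost at most
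\[
(1+2/e+\eps)\Big(\OPT+\frac{2K}{b}\OPT_{1/2}\Big).
\]
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:config} and Theorem~\ref{thm:ufl} to both instances. Mix the two fractional placements with weights $1-2K/b$ and $2K/b$. A site of positive capacity then has load at most $(1-K/b)b_j\le b_j-K$, and all other sites have load zero. Now apply Theorem~\ref{thm:round}, with $\eps$ rescaled.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

All instances in this section have unit sizes and zero installation costs. The first bound shows that the factor in Theorem~\ref{thm:main} is optimal. Its proof adapts the reduction of Guha and Khuller \cite{GK99}.

\begin{theorem}\label{thm:hard}
Fix $\eps\in(0,1/2)$, and let $K\ge1$ be a constant or a polynomial in $n$. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm always returns a placement with loads at most $b_j+K$ and cost at most $(1+2/e-\eps)\OPT$.
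\end{theorem}

\begin{proof}
Suppose that such an algorithm exists. Take a set cover instance with universe $E$ and family $\mathcal F$ that has a cover by $k\le|\mathcal F|$ sets. Let $V=E\cup\mathcal F$. An element is at distance $1$ from the sets containing it and at distance $3$ from the other sets. All remaining pairs are at distance $2$.

For a small constant $\delta>0$, put $N=\lceil Kn/\delta\rceil$. Sets have capacity $N$, and elements have capacity zero. There are $N$ \emph{active} resources, each with unit demand at every element, and $(|\mathcal F|-k)N$ resources with no demand. Storing the active resources at the cover and the others at the remaining sets shows that $\OPT\le N|E|$.

Consider the output of the algorithm. Every resource has a copy, so the active resources have at most $kN+Kn\le(1+\delta)kN$ copies in total. At least $(1-\delta)N$ of them have no copy at an element; call these \emph{clean}. Suppose that a clean resource uses $tk$ sets and leaves a fraction $u$ of $E$ uncovered. Its cost is $(1+2u)|E|$. The averages over the clean resources therefore satisfy
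\[
\bar t\le\frac{1+\delta}{1-\delta},\qquad 1+2\bar u\le\frac{1+2/e-\eps}{1-\delta}.
\]
Put $\sigma=\eps/4$. For small enough $\delta$, we get $\bar u\le e^{-\bar t}-\sigma$. By convexity of $e^{-t}$, some clean resource has $u\le e^{-t}-\sigma$. For this resource,
\[
t\le\ln(1/\sigma),\qquad u\le e^{-t-\sigma}\le e^{-(1+\sigma')t},\qquad\text{where }\sigma'=\sigma/\ln(1/\sigma).
\]

Select its sets and repeat the construction on the uncovered elements, which still have a cover by $k$ sets. The values $t$ of all rounds before the last sum to at most $\ln|E|/(1+\sigma')$. We thus find a cover by at most $k\big(\ln|E|/(1+\sigma')+\ln(1/\sigma)\big)$ sets, and we can try every $k$. Dinur and Steurer \cite{DS14} proved that, for each fixed $\sigma''>0$, set cover instances of size $\nu$ are NP-hard to approximate within $(1-\sigma'')\ln\nu$. Hence $\mathrm P=\mathrm{NP}$.
\end{proof}

The second bound shows that the reduction to UFL is impossible without extra storage.

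\begin{theorem}\label{thm:star}
For every $\eps>0$, data placement with exact capacities is NP-hard to approximate within $1+1/e-\eps$, even on a star with unit edge lengths.
\end{theorem}

\begin{proof}
Feige \cite{Fei98} proved that it is NP-hard to distinguish set systems in which $k$ sets cover the universe $E$ from those in which any $k$ sets cover at most $(1-1/e+\eps)|E|$ elements. We may assume that every element lies in some set. Make each set a resource, and give the hub capacity $k$. For each element, add a leaf with unit demand for the sets containing it, and with capacity one less than their number. Add one more leaf that can store all resources.

If $k$ sets cover $E$, store them at the hub. At the leaf of each element, omit one covering set and store the other demanded sets. The cost is $|E|$. In any feasible placement, each element misses a resource that it demands. It pays at least $1$, and at least $2$ if no set stored at the hub contains it. In the second case of Feige's theorem, the cost is therefore at least $(1+1/e-\eps)|E|$.
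\end{proof}

\begin{remark}
Theorem~\ref{thm:round} needs $K=\Omega(1/\eps)$. Fix an integer $K\ge1$ and put $t=144K^2$. Take a unit star with $m$ resources and one leaf for each set of $2t$ resources, with unit demand for those resources. Let each resource use either the hub alone or all leaves that demand it, each with probability $1/2$. The loads are $m/2$ at the hub and $t$ at each leaf, and the cost is $t$ per leaf.

Now consider a placement whose loads are larger by at most $K$. A leaf pays at least $(t-K)+\pos{t-K-X}$, where $X$ counts its demanded resources that are stored at the hub. We may assume that the hub is full. For a random leaf, $X$ then tends in distribution to $\mathrm{Bin}(2t,1/2)$ as $m\to\infty$. In this limit, Khintchine's inequality gives $\E\pos{t-X}\ge\sqrt t/4=3K$. The average cost per leaf is thus at least $t+K-o(1)=\big(1+1/(144K)\big)t-o(1)$.
\end{remark}

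\section{Conclusion and Future Directions}\label{sec:conclusion}

With a constant amount of extra storage per site, the approximation threshold of metric data placement is $1+2/e$. The underlying rounding theorem holds in every metric. Any $(1,\alpha)$-oracle for a special class of metrics therefore gives an $(\alpha+\eps)$-approximation for that class with the same extra storage.

The main open question concerns unit sizes and exact capacities. Theorem~\ref{thm:star} shows that the extra storage cannot be removed by a reduction that works for every class of metrics. It does not decide whether $1+2/e$ is attainable in general metrics. It would also be useful to know the best factor with a single extra slot per site, and to close the gap between $\Omega(1/\eps)$ and $O(\eps^{-3}\log(1/\eps))$ in the rounding theorem. Finally, our proof uses the fact that each resource adds at most one unit of load to a site. An extension to median problems with arbitrarily many group budgets would need a further idea.

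\begin{thebibliography}{99}
\small
\bibitem{ABPZ10} E. Angel, E. Bampis, G. G. Pollatos, and V. Zissimopoulos. Optimal data placement on networks with constant number of clients. arXiv:1004.4420, 2010.
\bibitem{BR01} I. D. Baev and R. Rajaraman. Approximation algorithms for data placement in arbitrary networks. In \emph{SODA}, 2001.
\bibitem{BRS08} I. D. Baev, R. Rajaraman, and C. Swamy. Approximation algorithms for data placement problems. \emph{SIAM J. Comput.}, 38(4):1411--1429, 2008.
\bibitem{BGH26a} J. Byrka, Y. Guo, Y. Hu, S. Li, C. Wan, and Z. Wang. $k$-Clustering via iterative randomized rounding. arXiv:2604.06046, 2026.
\bibitem{BGH26b} J. Byrka, Y. Guo, Y. S. Hu, S. Li, Y. Shin, P. Vajanopath, C. Wan, and Z. Wang. Iterative randomized rounding for $k$-median in general and Euclidean metrics. arXiv:2610.31229, 2026.
\bibitem{CV02} R. Carr and S. Vempala. Randomized metarounding. \emph{Random Structures Algorithms}, 20(3), 2002.
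\bibitem{CGTS02} M. Charikar, S. Guha, \'E. Tardos, and D. B. Shmoys. A constant-factor approximation algorithm for the $k$-median problem. \emph{J. Comput. Syst. Sci.}, 65(1), 2002.
\bibitem{CL12} M. Charikar and S. Li. A dependent LP-rounding approach for the $k$-median problem. In \emph{ICALP}, 2012.
\bibitem{DS14} I. Dinur and D. Steurer. Analytical approach to parallel repetition. In \emph{STOC}, 2014.
\bibitem{Ete24} S. R. Etesami. Distributed data placement and content delivery in web caches with non-metric access costs. In \emph{The Web Conference}, 2024.
\bibitem{Ete26} S. R. Etesami. An improved $(1+2e)$-approximation algorithm for metric data placement. arXiv:2611.13224, 2026.
\bibitem{Fei98} U. Feige. A threshold of $\ln n$ for approximating set cover. \emph{J. ACM}, 45(4), 1998.
\bibitem{GK99} S. Guha and S. Khuller. Greedy strikes back: Improved facility location algorithms. \emph{J. Algorithms}, 31(1), 1999.
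\bibitem{HMM26} M. Hajiaghayi, M. Mahdian, and V. Mirrokni. Metric facility location at the approximation threshold. arXiv:2611.35229, 2026.
\bibitem{JMS02} K. Jain, M. Mahdian, and A. Saberi. A new greedy approach for facility location problems. In \emph{STOC}, 2002.
\bibitem{KPR01} M. R. Korupolu, C. G. Plaxton, and R. Rajaraman. Placement algorithms for hierarchical cooperative caching. \emph{J. Algorithms}, 38(1), 2001.
\bibitem{KLS18} R. Krishnaswamy, S. Li, and S. Sandeep. Constant approximation for $k$-median and $k$-means with outliers via iterative rounding. In \emph{STOC}, 2018.
\bibitem{LS16} S. Li and O. Svensson. Approximating $k$-median via pseudo-approximation. \emph{SIAM J. Comput.}, 45(2), 2016.
\bibitem{OAI26} OpenAI. The approximation threshold for metric $k$-median. Preprint, github.com/openai/math, September 2026.
\bibitem{Rag88} P. Raghavan. Probabilistic construction of deterministic algorithms: Approximating packing integer programs. \emph{J. Comput. Syst. Sci.}, 37(2), 1988.
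\bibitem{ST93} D. B. Shmoys and \'E. Tardos. An approximation algorithm for the generalized assignment problem. \emph{Math. Program.}, 62, 1993.
\bibitem{Swa16} C. Swamy. Improved approximation algorithms for matroid and knapsack median problems and applications. \emph{ACM Trans. Algorithms}, 12(4), 2016.
\bibitem{Tam96} A. Tamir. An $O(pn^2)$ algorithm for the $p$-median and related problems on tree graphs. \emph{Oper. Res. Lett.}, 19(2), 1996.
\end{thebibliography}

\end{document}
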